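\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\Osh{{\mathcal O}}
\def\J{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\Conv{\operatorname{Conv}}
\def\relint{\operatorname{relint}}

\begin{document}
\title[Calabi-Yau complete intersections without quasismoothness]{Toric Calabi-Yau complete intersections without quasismoothness and the duality of good pairs}
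\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a good pair of generalized nef partitions defines Calabi-Yau varieties if and only if it is irreducible, with no quasismoothness hypothesis. This follows from a necessary and sufficient criterion valid in every projective toric variety. We also prove that, on simplicial ambient spaces, quasismoothness is preserved by the duality of good pairs. In particular this holds for Delsarte pairs of any dimension and codimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Two classical sources of mirror pairs of Calabi-Yau varieties are the reflexive polytopes and nef partitions of Batyrev and Borisov \cite{Bat,BB} and the transposition rule of Berglund, H\"ubsch and Krawitz \cite{BH,Kr}. The singularities are controlled by base point freeness in the first case and by quasismoothness in the second. Extensions beyond reflexive polytopes were proposed by Borisov \cite[\S7]{Bor} and Mavlyutov \cite{Mav}. Artebani, Comparin and Guilbot unified the two constructions by means of good pairs, first for hypersurfaces \cite{ACG} and then for complete intersections \cite{ACGci}.

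A good pair of generalized nef partitions $\cP=(\Pi(\Delta^1),\Pi(\Delta^2))$ prescribes an $n$-dimensional $\qq$-Fano toric variety $Z$ and the Newton polytopes of $s$ equations $g_1,\dots,g_s$, whose degrees add up to $-K_Z$. It has a dual $\cP^*$, with ambient space $Z^*$. Let $X\subseteq Z$ and $X^*\subseteq Z^*$ be general members of the two families, and assume $n>s$. The main theorem of \cite{ACGci} says that $X$ is Calabi-Yau when $\cP$ is irreducible and quasismooth. We remove the second hypothesis and show that the first one is necessary.

\begin{introthm}[see Theorem \ref{main}]
For any good pair of generalized nef partitions $\cP$ with $n>s$ the following are equivalent: $\cP$ is irreducible; $X$ is a Calabi-Yau variety; $X^*$ is a Calabi-Yau variety.
\end{introthm}

In fact the ambient space need not be $\qq$-Fano, and the degrees need not be nef or $\qq$-Cartier. Let $Z$ be any projective toric variety and let $g_1,\dots,g_s$ be general equations with prescribed monomials and total degree $-K_Z$. Let $\Delta_J$ be the Minkowski sum of the Newton polytopes of the $g_i$ with $i\in J$. Let $\Delta$ be the total sum, placed so that the product of all variables corresponds to the origin. Finally, let $W\subseteq Z$ be the union of the torus orbits whose cone contains a non-zero vector which is non-negative on $\Delta$. Thus $W$ is empty exactly when the origin is interior to $\Delta$.

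\begin{introthm}[see Theorem \ref{criterion}]
Assume $n>s$. The zero scheme $X$ of $g_1,\dots,g_s$ is a Calabi-Yau variety meeting the torus if and only if $X\cap W=\emptyset$ and $\Delta_J$ has no lattice point in its relative interior whenever $J\neq\emptyset$ and $\dim\Delta_J-|J|<n-s$.
\end{introthm}

Both conditions can be read from the polytopes. For hypersurfaces in canonical $\qq$-Fano toric varieties, the sufficiency of an interior origin is \cite[Theorem 1]{ACG}, and a birational criterion for hypersurfaces is given in \cite{Bat17}. Singularities of complete intersections are studied in \cite{HMW} when the fan refines the normal fans of the Newton polytopes. Here the linear systems have arbitrary base loci, so that even the dimension and the reducedness of $X$ have to be proved. We do this by pushing forward a Koszul complex from a toric resolution.

Our last result concerns the behaviour of quasismoothness under duality, a question raised in \cite[\S6]{ACGqs} and \cite{ACGci}. It is known to be preserved for Delsarte hypersurfaces, by the classification in \cite{KS}, and for Delsarte K3 surfaces of codimension two in weighted projective spaces, by a computer enumeration \cite[Proposition 3.23]{ACGci}. By a \emph{simplicial model} of a toric variety we mean a projective simplicial refinement without new rays.

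\begin{introthm}[see Theorem \ref{dual} and Corollary \ref{delsarte}]
Let $\cP$ be an irreducible good pair with $n>s$. If its equations define a quasismooth complete intersection in $Z$, or in one simplicial model of $Z$, then the dual equations do so in every simplicial model of $Z^*$. In particular, a Delsarte pair is quasismooth if and only if its dual is.
\end{introthm}

The proof uses a Chern class argument and no classification. Passing to a simplicial model of $Z^*$ cannot be avoided (Example \ref{sharp}). We do not study Hodge numbers; without quasismoothness their mirror symmetry can fail already for hypersurfaces \cite{Bat17}.

Section \ref{background} fixes the notation. The general criterion is proved in Section \ref{sec-criterion} and applied to good pairs in Section \ref{sec-good}. Section \ref{sec-dual} deals with quasismoothness.

\section{Toric background}\label{background}
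We work over $\cc$ and refer to \cite{CLS} for toric geometry. As in \cite{ACGci}, a \emph{Calabi-Yau variety} is an irreducible normal projective variety $X$ with canonical singularities, $K_X\sim0$ and $h^q(X,\Osh_X)=0$ for $0<q<\dim X$. We write $[s]=\{1,\dots,s\}$, and $\ell^*(P)$ for the number of lattice points in the relative interior of a polytope $P$.

\subsection{Equations and polytopes}\label{setting}
Let $M,N$ be dual lattices of rank $n$ and let $Z$ be a projective toric variety with fan $\Sigma$ in $N_\rr$ and torus $\TT$. A ray $\rho$ has primitive generator $n_\rho$, divisor $D_\rho$ and Cox coordinate $x_\rho$. A cone $\sigma$ has orbit $O_\sigma$ and affine chart $U_\sigma$. The Cox construction presents $Z$ as a good quotient of an open set $\hat Z\subseteq\cc^{\Sigma(1)}$ by a quasitorus $H$.

\begin{assumption}\label{ass}
Each of $g_1,\dots,g_s$ is a general linear combination of a fixed non-empty set of monomials of the same degree. Moreover $\sum_i\deg g_i=[-K_Z]$ and $d:=n-s\geq1$.
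\end{assumption}

Choose divisors $N_i=\sum_\rho a_{i\rho}D_\rho$ of class $\deg g_i$, not necessarily effective, with $\sum_ia_{i\rho}=1$ for all $\rho$. Let $f_i=g_i/\prod_\rho x_\rho^{a_{i\rho}}\in\cc[M]$ and let $\Delta_i$ be its Newton polytope. The ideal $(g_1,\dots,g_s)$ defines a subscheme $X\subseteq Z$ with ideal sheaf
\begin{equation}\label{ideal}
\mathcal I_X=\sum_{i=1}^sf_i\,\Osh_Z(-N_i).
\end{equation}
Put $\Delta_J=\sum_{i\in J}\Delta_i$ and $\Delta=\Delta_{[s]}$. Another choice of the $N_i$ translates the $\Delta_i$ and does not change $\Delta$. The functions
\[
h_i(\nu)=-\min_{m\in\Delta_i}\langle m,\nu\rangle,\qquad h=h_1+\dots+h_s
\]
on $N_\rr$ are convex, positively homogeneous and integral on $N$. Since the $g_i$ are polynomials,
\begin{equation}\label{bound}
h_i(n_\rho)\leq a_{i\rho},\qquad h(n_\rho)\leq1.
\end{equation}
In particular, if $\dim\Delta=n$, the origin is the only possible interior lattice point of $\Delta$. We define the closed set
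\[
W=\bigcup\,\{O_\sigma:\ h(\nu)\leq0\text{ for some }\nu\in\sigma\setminus\{0\}\}\subseteq Z.
\]

\subsection{Toric resolutions}\label{resolution}
Let $\pi:Y\to Z$ be a projective toric resolution such that all $h_i$ are linear on the cones of $Y$. Denote by $E_\nu$ the divisor of a primitive ray generator $\nu$ of $Y$, and put
\[
K_Y=-\sum_\nu E_\nu,\qquad L_i=\sum_\nu h_i(\nu)E_\nu,\qquad L_J=\sum_{i\in J}L_i,\qquad L=L_{[s]}.
\]
The monomials of $f_i$ are sections of $\Osh_Y(L_i)$ without common zeros. Let $\tilde X_J\subseteq Y$ be the zero scheme of the $f_i$ with $i\in J$, and let $\tilde X=\tilde X_{[s]}$. By Bertini's theorem $\tilde X_J$ is either empty or smooth of pure codimension $|J|$, and it is transverse to all orbits. So $\tilde X_J\cap\TT$ is dense in $\tilde X_J$, and $\pi$ restricts to a morphism $\tilde X\to X$ which is an isomorphism over $\TT$.

We need two vanishing theorems. Since $L_J$ is nef and $\pi$ is birational, the relative Kawamata-Viehweg theorem \cite[Corollary 2.68]{KM} gives
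\begin{equation}\label{KV}
R^q\pi_*\Osh_Y(K_Y+L_J)=0\quad\text{for }q>0.
\end{equation}
The Batyrev-Borisov theorem \cite[Theorem 9.2.7]{CLS} gives
\begin{equation}\label{BBv}
h^q(Y,\Osh_Y(-L_J))=
\begin{cases}\ell^*(\Delta_J)&\text{if }q=\dim\Delta_J,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Generalized nef partitions and good pairs}\label{gnp}
We recall what we use from \cite[\S\S2.1--2.3, 3.1]{ACGci}. Let $P\subseteq M_\rr$ be a rational polytope with the origin in its interior, and let $I_1\sqcup\dots\sqcup I_s$ be a partition of the vertices of its polar $P^\circ$ into non-empty sets. The polytopes
\[
P_i=\{m:\langle m,\nu\rangle\geq-\delta_{ij}\text{ for all }j\text{ and all }\nu\in I_j\}
\]
form a \emph{generalized nef partition} $\Pi(P)$ if their sum is $P$. By \cite[Proposition 2.1]{ACGci} this is equivalent to the following property:
\begin{itemize}
\item[$(*)$] for each $i$ and each facet of $P^\circ$ there is $m\in P_i$ such that $\langle m,\nu\rangle=-\delta_{ij}$ whenever $\nu\in I_j$ lies on that facet.
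\end{itemize}
The polytopes $Q_j=\Conv(0,I_j)$ then form the \emph{dual} generalized nef partition. Their sum has the origin in its interior, and the vertices of its polar are partitioned into the sets of non-zero vertices of the $P_i$. This duality is an involution. One calls $\Pi(P)$ \emph{irreducible} if $0\notin\relint\sum_{i\in J}P_i$ for all $\emptyset\neq J\subsetneq[s]$.

A \emph{good pair} $\cP=(\Pi(\Delta^1),\Pi(\Delta^2))$ consists of two generalized nef partitions such that the $\Delta^1_i$ are lattice polytopes, $\Delta^1_i\subseteq\Delta^2_i$, and $\Delta^1$, $(\Delta^2)^\circ$ are lattice polytopes whose only interior lattice point is the origin. It is \emph{irreducible} if both partitions are. If $\Pi(\nabla^k)$ denotes the dual of $\Pi(\Delta^k)$, then $\cP^*=(\Pi(\nabla^2),\Pi(\nabla^1))$ is again a good pair \cite[Proposition 3.2]{ACGci}.

The fan of the ambient space $Z$ of $\cP$ consists of the cones over the faces of $(\Delta^2)^\circ$. Its ray generators are the elements of $I_1\sqcup\dots\sqcup I_s$, where $I_j$ is the set of non-zero vertices of $\nabla^2_j$. One takes $N_j=\sum_{n_\rho\in I_j}D_\rho$ and lets $f_i$ be a general combination of the characters in $\Delta^1_i\cap M$. For $n>s$ we are in the setting of \S\ref{setting}, with $\Delta_i=\Delta^1_i$. The corresponding objects for $\cP^*$ carry an asterisk. In particular $I_i^*$ is the set of non-zero vertices of $\Delta_i^1$.

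\section{A criterion for Calabi-Yau complete intersections}\label{sec-criterion}
In this section $Z$ is any projective toric variety and only Assumption \ref{ass} is made.

\subsection{Singularities}
We compare $\Osh_X$ with the direct image of $\omega_{\tilde X}$. The sheaves in the next proof are toric multiplier ideals, of the kind computed in \cite{How,Bl}.

\begin{lemma}\label{theta}
There is a homomorphism $\theta:\pi_*\omega_{\tilde X}\to\Osh_X$ which is an isomorphism outside $W$ and whose image is an ideal with zero set $X\cap W$.
\end{lemma}

\begin{proof}
By adjunction, the Koszul complex of $f_1,\dots,f_s$ gives a resolution
\[
0\to\Osh_Y(K_Y)\to\dots\to\bigoplus_i\Osh_Y(K_Y+L-L_i)\to\Osh_Y(K_Y+L)\to\omega_{\tilde X}\to0
\]
by sums of sheaves $\Osh_Y(K_Y+L_J)$. By \eqref{KV} it remains exact after applying $\pi_*$. Therefore
\begin{equation}\label{presentation}
\pi_*\omega_{\tilde X}=\J\Big/\sum_if_i\J_i,
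\end{equation}
where $\J=\pi_*\Osh_Y(K_Y+L)$ and $\J_i=\pi_*\Osh_Y(K_Y+L-L_i)$ are viewed as sheaves of rational functions. The spaces $\J(U_\sigma)$ and $\J_i(U_\sigma)$ are spanned by the characters $\chi^m$ satisfying respectively
\[
\langle m,\nu\rangle+h(\nu)\geq1,\qquad\langle m,\nu\rangle+h(\nu)-h_i(\nu)\geq1
\]
for all ray generators $\nu$ of $Y$ lying in $\sigma$. Taking $\nu=n_\rho$ and using \eqref{bound}, we find $\J\subseteq\Osh_Z$ and $\J_i\subseteq\Osh_Z(-N_i)$. Comparing \eqref{presentation} with \eqref{ideal} we obtain a map $\theta$ with image $\J\Osh_X$.

Since $h$ is integral and linear on the cones of $Y$, we have $1\in\J(U_\sigma)$ if and only if $h>0$ on $\sigma\setminus\{0\}$. Thus the torus invariant ideal $\J$ has zero set $W$.

Assume now that $h>0$ on $\sigma\setminus\{0\}$, and let $\chi^m$ be a section of $\Osh_Z(-N_i)$ on $U_\sigma$. Then $\langle m,n_\rho\rangle\geq a_{i\rho}\geq h_i(n_\rho)$ for all rays $\rho$ of $\sigma$. By convexity $\langle m,\nu\rangle\geq h_i(\nu)$ for all $\nu\in\sigma$. Hence
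\[
\langle m,\nu\rangle+h(\nu)-h_i(\nu)\geq h(\nu)\geq1
\]
for all non-zero $\nu\in\sigma\cap N$, that is $\chi^m\in\J_i(U_\sigma)$. So outside $W$ we have $\J=\Osh_Z$ and $\J_i=\Osh_Z(-N_i)$, and $\theta$ is an isomorphism there.
\end{proof}

\begin{proposition}\label{sing}
\
\begin{enumerate}
\item If $X\cap W=\emptyset$, then $X$ is a disjoint union, possibly empty, of normal $d$-dimensional varieties with canonical singularities and trivial canonical class. Moreover $X\cap\TT$ is dense in $X$ and $H^q(X,\Osh_X)\cong H^q(\tilde X,\Osh_{\tilde X})$ for all $q$.
\item Conversely, if $X$ is an irreducible normal variety meeting $\TT$, with canonical singularities and $K_X\sim0$, then $X\cap W=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) the map $\theta$ is an isomorphism. The section $\eta=\theta^{-1}(1)$ of $\omega_{\tilde X}$ has no zeros on the dense set $\tilde X\cap\TT$. Hence the second map in
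\[
\Osh_X\longrightarrow\pi_*\Osh_{\tilde X}\xrightarrow{\ \cdot\eta\ }\pi_*\omega_{\tilde X}
\]
is injective. The composition is $\theta^{-1}$, so both maps are isomorphisms. It follows that $X$ is a normal scheme and that $\tilde X\to X$ is surjective. Thus $X\cap\TT$ is dense and $\tilde X\to X$ is a resolution.

The form $\eta$ has no zeros over the open set where this resolution is an isomorphism, whose complement in $X$ has codimension at least two. Therefore $K_X\sim0$. The discrepancies are the vanishing orders of $\eta$ on $\tilde X$, so they are non-negative. Canonical singularities are rational \cite[Theorem 5.22]{KM}, which gives the statement on cohomology.

In case (ii) the morphism $\tilde X\to X$ is a resolution, and a generator of $\omega_X$ lifts to a non-zero section $\eta$ of $\omega_{\tilde X}$. Since $\theta$ is an isomorphism over $\TT$, the regular function $\theta(\eta)$ is not zero. As $X$ is projective, it is a non-zero constant. So $\theta$ is surjective and $X\cap W=\emptyset$.
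\end{proof}

\subsection{Cohomology}
Following the method of \cite{Kho,BB}, we locate the first degree in which the cohomology of $\Osh_{\tilde X}$ differs from that of $\Osh_Y$. Put
\[
e(J)=\dim\Delta_J-|J|,\qquad e=\min\{e(J):J\neq\emptyset,\ \ell^*(\Delta_J)>0\},
\]
with $e=\infty$ if there is no such $J$.

\begin{lemma}\label{cohom}
We have $h^q(\Osh_{\tilde X})=h^q(\Osh_Y)$ for $q<e$. If $\tilde X\neq\emptyset$ and $e<\infty$, then $e\geq0$ and $h^e(\Osh_{\tilde X})>h^e(\Osh_Y)$.
\end{lemma}

\begin{proof}
The Koszul resolution $\mathcal K_J$ of $\Osh_{\tilde X_J}$ has a summand $\Osh_Y(-L_I)$ in degree $-|I|$ for each $I\subseteq J$, and it is a subcomplex of $\mathcal K_{[s]}$. The summands of the quotient have $I\neq\emptyset$. By \eqref{BBv}, such a summand contributes to hypercohomology only in degree $e(I)$, and only if $\ell^*(\Delta_I)>0$. So the quotient has no hypercohomology in degrees below $e$. Hence
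\begin{equation}\label{res}
H^q(\Osh_{\tilde X_J})\to H^q(\Osh_{\tilde X})
\end{equation}
is bijective for $q<e$ and injective for $q=e$. The case $J=\emptyset$ is the first statement.

Now let $\tilde X\neq\emptyset$, let $J$ attain the minimum $e$, and put $k=\dim\Delta_J$. Up to monomial factors and a change of coordinates, the $f_i$ with $i\in J$ depend on $k$ variables. Let $V$ be their zero scheme in a compactification $Y'$ of $(\cc^*)^k$ chosen as in \S\ref{resolution}. It is non-empty and smooth of pure dimension $k-|J|=e$, so $e\geq0$. Since $\tilde X_J$ and $V\times\pp^{n-k}$ share a dense open set,
\[
h^e(\Osh_{\tilde X_J})=h^e(\Osh_V)=h^0(\omega_V).
\]
An interior lattice point of $\Delta_J$ gives a section of $\Osh_{Y'}(K_{Y'}+L_J)$ without zeros on the torus. Its residue is a section of $\omega_V$ which is non-zero on every component. If $e>0$ this shows $h^0(\omega_V)>0=h^e(\Osh_Y)$. If $e=0$ the residues at the points of $V$ add up to zero by the global residue theorem \cite[Chapter 5, \S1]{GH}, so $h^0(\omega_V)\geq2>h^0(\Osh_Y)$. We conclude by the injectivity of \eqref{res}.
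\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
Let $Z$ be a projective toric variety and let $g_1,\dots,g_s$ satisfy Assumption \ref{ass}. Then $X$ is a Calabi-Yau variety meeting $\TT$ if and only if
\begin{itemize}
\item[(a)] $X\cap W=\emptyset$, and
\item[(b)] $\ell^*(\Delta_J)=0$ for every non-empty $J\subseteq[s]$ with $\dim\Delta_J-|J|<n-s$.
\end{itemize}
In this case $\dim X=n-s$. Condition {\rm(a)} holds whenever the origin is interior to $\Delta$.
\end{theorem}

\begin{proof}
Condition (b) means $e\geq d$. If (a) and (b) hold, then Proposition \ref{sing}(i) and Lemma \ref{cohom} give $h^0(\Osh_X)=1$ and $h^q(\Osh_X)=0$ for $0<q<d$. So $X$ is non-empty and connected, and it is Calabi-Yau by Proposition \ref{sing}(i).

Conversely, let $X$ be a Calabi-Yau variety meeting $\TT$. Then (a) holds by Proposition \ref{sing}(ii), and part (i) gives $h^q(\Osh_{\tilde X})=h^q(\Osh_Y)$ for $q<d$. Hence $e\geq d$ by Lemma \ref{cohom}. Finally, if the origin is interior to $\Delta$, then $h>0$ on $N_\rr\setminus\{0\}$ and $W=\emptyset$.
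\end{proof}

In particular \cite[Theorem 3.5]{ACGci} holds without quasismoothness: its hypotheses on the polytopes include $\dim\Delta=n$, $\ell^*(\Delta)=1$ and $\ell^*(\Delta_J)=0$ for $\emptyset\neq J\subsetneq[s]$, and these imply (a) and (b).

\begin{remark}
Condition (a) is combinatorial. For $\sigma\in\Sigma$ let
\[
\Delta_i^\sigma=\{m\in\Delta_i:\langle m,n_\rho\rangle=-a_{i\rho}\text{ for all rays }\rho\text{ of }\sigma\}.
\]
This is the Newton polytope of the restriction of $g_i$ to the stratum of $\hat Z$ where exactly the variables of $\sigma$ vanish, which is the union of the closed $H$-orbits over $O_\sigma$. By a theorem of Khovanskii (see \cite[Theorem 3.2]{ACGqs}), $X$ misses $O_\sigma$ if and only if, for some $k>0$, there are $k$ indices $i$ whose polytopes $\Delta_i^\sigma$ are non-empty and have a sum of dimension less than $k$.
\end{remark}

\begin{corollary}\label{full}
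If all $\Delta_i$ have dimension $n$, then $X$ is a Calabi-Yau variety if and only if the origin is interior to $\Delta$.
\end{corollary}

\begin{proof}
Here $e(J)=n-|J|$, so $e\geq d$ and (b) holds. Moreover $X$ meets $\TT$ by Lemma \ref{cohom}. If the origin is interior, we apply Theorem \ref{criterion}. Otherwise $\ell^*(\Delta)=0$, so $e>d$ and $h^0(\omega_{\tilde X})=h^d(\Osh_{\tilde X})=0$. Thus $X$ is not Calabi-Yau.
\end{proof}

\begin{example}
In general (a) cannot be replaced by $W=\emptyset$. In $\pp^2\times\pp^1$ take $g_1=z_0\,c(x_0,x_1,x_2)$, with $c$ a general cubic, and let $g_2$ be a general linear form in $z_0,z_1$. Then $X$ is an elliptic curve, while $W=\{z_0=0\}$ and $\Delta$ has no interior lattice point.
\end{example}

\section{Calabi-Yau varieties from arbitrary good pairs}\label{sec-good}

\subsection{Irreducibility}
The next lemma is a variant of the splitting results \cite[Theorem 5.8]{BB} and \cite[Theorem 2.17]{ACGci}, for two collections of polytopes which need not be dual. As before, a subscript $J$ denotes a partial Minkowski sum.

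\begin{lemma}\label{split}
Let $P_1,\dots,P_s\subseteq M_\rr$ and $Q_1,\dots,Q_s\subseteq N_\rr$ be polytopes with $\langle P_i,Q_j\rangle\geq0$ for $i\neq j$, such that the origin is interior to $P_{[s]}$ and to $Q_{[s]}$. Let $[s]=J\sqcup J'$. If one of $P_J,P_{J'},Q_J,Q_{J'}$ has the origin in its relative interior, then all of them do, and $\dim P_J+\dim P_{J'}=n$.
\end{lemma}

\begin{proof}
Suppose $0\in\relint P_J$. The elements of $Q_{J'}$ are non-negative on $P_J$, so they vanish on it. Write $0=\nu+\nu'$ with $\nu\in\relint Q_J$ and $\nu'\in\relint Q_{J'}$. Then $\nu=-\nu'$ vanishes on $P_J$ and is non-negative on $P_{J'}$. So it is non-negative on $P_{[s]}$, which forces $\nu=\nu'=0$. The first statement follows by symmetry. A vector lying in the spans of both $P_J$ and $P_{J'}$ is now orthogonal to $Q_{J'}$ and to $Q_J$, hence it is zero. This gives the second statement.
\end{proof}

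We apply the lemma to the partitions of $(\Delta^1,\nabla^1)$, of $(\Delta^1,\nabla^2)$ and of $(\Delta^2,\nabla^2)$. It shows that if one of the four partitions occurring in $\cP$ and $\cP^*$ is irreducible, then all of them are.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cP$ be a good pair of generalized nef partitions with $n>s$. Then $X$ is a disjoint union, possibly empty, of normal varieties of dimension $n-s$ with canonical singularities and trivial canonical class. Moreover the following are equivalent:
\begin{enumerate}
\item $\cP$ is irreducible;
\item $X$ is a Calabi-Yau variety;
\item $X^*$ is a Calabi-Yau variety.
\end{enumerate}
The same holds if $Z$ and $Z^*$ are replaced by any projective toric varieties with the same rays.
\end{theorem}

\begin{proof}
The origin is interior to $\Delta^1$, so $W=\emptyset$. Proposition \ref{sing}(i) gives the first statement and the density of $X\cap\TT$. By Theorem \ref{criterion}, statement (ii) is therefore equivalent to condition (b) for the polytopes $\Delta_i^1$.

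Let $m$ be a lattice point in $\relint\Delta^1_J$. Each $n_\rho$ is at least $-1$ on $\Delta_J^1$. It is not constantly $-1$, because $0\in\Delta^1_J$. So $\langle m,n_\rho\rangle>-1$, that is $\langle m,n_\rho\rangle\geq0$ for all $\rho$, and $m=0$. Thus, if $\cP$ is irreducible, $\ell^*(\Delta_J^1)=0$ for all $\emptyset\neq J\subsetneq[s]$. Since $e([s])=d$, condition (b) holds.

If $\cP$ is reducible, then so is $\Pi(\Delta^1)$. By Lemma \ref{split} there is a decomposition $[s]=J\sqcup J'$ into non-empty sets with $\ell^*(\Delta^1_J)>0$, $\ell^*(\Delta^1_{J'})>0$ and $e(J)+e(J')=d$. As $d\geq1$, one of $e(J),e(J')$ is less than $d$, and (b) fails.

So (i) and (ii) are equivalent. Since $\cP^*$ is irreducible exactly when $\cP$ is, they are also equivalent to (iii). The argument only used the rays of the fans, which gives the last statement.
\end{proof}

In the examples we omit the coefficients, which are general, and we only display the monomials corresponding to the origin and to the vertices.

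\begin{example}
In $\pp^5$ consider
\[
\begin{cases}
g_1=x_1x_2x_3+x_4^3+x_5^3+x_4x_6^2\\
g_2=x_4x_5x_6+x_1^3+x_2^3+x_3^3,
\end{cases}
\]
where the first monomial of $g_i$ defines $N_i$. The other six monomials give lattice points whose only linear relation is
\[
m_1+2m_2+3m_3+2m_4+2m_5+2m_6=0.
\]
They are thus the vertices of a simplex with the origin in its interior. Any partition of the vertices of such a simplex satisfies $(*)$. By duality, $\Conv(0,m_1,m_2,m_3)$ and $\Conv(0,m_4,m_5,m_6)$ form a generalized nef partition, and we obtain an irreducible good pair. The dual equations are
\[
\begin{cases}
g_1^*=y_1y_2y_3+y_4^3+y_5^3+y_6^3\\
g_2^*=y_4y_5y_6+y_1^3y_3+y_2^3+y_3^2
\end{cases}
\]
in a fake weighted projective space with weights $(1,2,3,2,2,2)$. Neither pair is quasismooth: $dg_2$ vanishes at the common zero $(0,\dots,0,1)$, and $dg_1^*$ vanishes at the common zero $(1,0,\dots,0)$. By Theorem \ref{main} both define Calabi-Yau threefolds.
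\end{example}

\section{Quasismoothness and duality}\label{sec-dual}
In this section $\cP$ is a good pair of generalized nef partitions with $n>s$.

\subsection{Simplicial models}
According to \cite[Definition 1.4]{ACGci}, $X$ is a \emph{quasismooth complete intersection} if it is irreducible, non-degenerate and well-formed, and the Jacobian matrix of $g_1,\dots,g_s$ has rank $s$ at all their common zeros in $\hat Z$. In this case $\cP$ is called \emph{quasismooth}. Non-degeneracy, in the sense of Khovanskii, always holds for general coefficients. Well-formedness means that $X$ contains no singular stratum of $Z$ of dimension $\dim X-1$.

\begin{definition}
A \emph{simplicial model} of $Z$ is a projective toric variety $Z'$ whose fan is a simplicial refinement of the fan of $Z$ with the same rays. The pair $\cP$ is \emph{transverse on} $Z'$ if the Jacobian matrix of the general $g_1,\dots,g_s$ has rank $s$ at all their common zeros in $\hat Z'$.
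\end{definition}

Simplicial models exist \cite[Proposition 11.1.7]{CLS}. Since $\hat Z'\subseteq\hat Z$, a quasismooth pair is transverse on all of them. In the other direction we have the following.

\begin{lemma}\label{wf}
If $\cP$ is irreducible and transverse on $Z'$, then $g_1,\dots,g_s$ define a quasismooth complete intersection $X'\subseteq Z'$.
\end{lemma}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{sing}, $X'$ is irreducible of codimension $s$ and meets $\TT$. Only well-formedness is left. The preimage $\hat X'\subseteq\hat Z'$ is smooth of pure codimension $s$, and $H$ acts on it with finite stabilizers. So every component of $\hat X'$ dominates $X'$ and contains points with trivial stabilizer.

Let $\gamma\in H\setminus\{1\}$ fix $x\in\hat X'$. Then $\gamma$ has finite order and acts non-trivially on the tangent space $T_x\hat X'$. This space is the kernel of the equivariant surjection $dg:\cc^{\Sigma(1)}\to\cc^s$. Since $\sum_\rho\deg x_\rho=\sum_i\deg g_i$, the determinant of $\gamma$ on it is $1$. Hence the fixed locus of $\gamma$ has codimension at least two in $\hat X'$. Only finitely many $\gamma$ have fixed points, and $Z'$ is smooth at the images of free orbits. So $X'\cap{\rm Sing}(Z')$ has codimension at least two in $X'$.
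\end{proof}

\begin{theorem}\label{dual}
If $\cP$ is transverse on one simplicial model of $Z$, then $\cP^*$ is transverse on every simplicial model of $Z^*$.
\end{theorem}

Applying the theorem twice, we see that transversality does not depend on the model. The proof takes the next two subsections, in which we fix simplicial models $Z'$ of $Z$ and $Z''$ of $Z^*$, with $\cP$ transverse on $Z'$.

\subsection{The Cayley trick}
We use the Cayley trick as in \cite{Mav99} and \cite[\S1.4]{ACGci}. Pair $M\oplus\zz^s$ with $N\oplus\zz^s$ so that the standard basis $e_1,\dots,e_s$ of $\zz^s$ is self-dual, and let
\begin{align*}
A&=\{(m,e_i):m\in I_i^*\cup\{0\}\},&\bar A&=\{(m,e_i):m\in\Delta^1_i\cap M\},\\
B&=\{(\nu,e_j):\nu\in I_j\cup\{0\}\},&\bar B&=\{(\nu,e_j):\nu\in\nabla^2_j\cap N\},
\end{align*}
where $i,j$ run over $[s]$. Then $A\subseteq\bar A$, $B\subseteq\bar B$, and $\langle a,b\rangle$ is a non-negative integer for $a\in\bar A$, $b\in\bar B$.

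Introduce variables $x_b$ for $b\in B$: these are the Cox coordinates of $Z$ together with $t_j=x_{(0,e_j)}$. Similarly introduce $y_a$ for $a\in A$, with $t_i^*=y_{(0,e_i)}$. Writing $x^a=\prod_{b\in B}x_b^{\langle a,b\rangle}$ and $y^b=\prod_{a\in A}y_a^{\langle a,b\rangle}$, we have
\[
F:=\sum_it_ig_i=\sum_{a\in\bar A}c_ax^a,\qquad F^*:=\sum_jt_j^*g_j^*=\sum_{b\in\bar B}c_b^*y^b,
\]
with general coefficients. Transversality of $\cP$ on $Z'$ means that $F$ has no critical point in $U=\hat Z'\times(\cc^s\setminus\{0\})$. We must prove the same for $F^*$ on $U^*=\hat Z''\times(\cc^s\setminus\{0\})$.

Call $S\subseteq B$ \emph{admissible} if it omits at least one $(0,e_j)$ and the non-zero first components of its elements generate a cone of the fan of $Z'$. Admissible sets are linearly independent. The space $U$ is the union of the tori
\[
\hat O_S=\{x:\ x_b=0\iff b\in S\}
\]
with $S$ admissible. Admissible subsets $T\subseteq A$ and the tori $\hat O_T\subseteq U^*$ are defined in the same way from $Z''$.

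Let $G=H^*\times\cc^*$ act on $U^*$, where $H^*$ acts on $t_j^*$ with degree $-\deg g^*_j$ and $\cc^*$ scales all $t^*_j$. All monomials of $F^*$ have the same weight, and the stabilizers are finite. The geometric quotient $U^*/G$ is a projective simplicial toric variety, whose orbits are the images of the $\hat O_T$. Let $V_T$ be the closure of the image of $\hat O_T$. For $y\in V_T$ let $T(y)\supseteq T$ be the admissible set of coordinates vanishing at $y$.

\subsection{Proof of Theorem \ref{dual}}
In the next two lemmas $T\subseteq A$ is an admissible set such that all monomials of $F^*$ vanish on $\hat O_T$, that is:
\begin{equation}\label{cover}
\text{for each }b\in\bar B\text{ there is }a\in T\text{ with }\langle a,b\rangle\geq1.
\end{equation}

\begin{lemma}\label{weights}
There are functions $\lambda_b:V_T\to\rr_{\geq0}$, $b\in B$, continuous in the Euclidean topology, such that for every $y\in V_T$ the set $S(y)=\{b:\lambda_b(y)>0\}$ is admissible and
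\begin{equation}\label{ineq}
\sum_{b\in B}\lambda_b(y)\langle a,b\rangle\geq1\quad\text{for all }a\in\bar A,\text{ with equality for }a\in T(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $R\supseteq T$ be admissible and choose $j$ with $(0,e_j)\notin R$. The non-zero first components of the elements of $R$ lie on a facet of $(\nabla^1)^\circ$. Property $(*)$ for $\Pi(\nabla^1)$ gives $\nu\in\nabla_j^1$ such that $v_R=(\nu,e_j)$ vanishes on $R$. Moreover $v_R$ is non-negative on $\bar A$.

The open sets $\{y:T(y)\subseteq R\}$ cover the compact space $V_T$. Take a subordinate partition of unity $(\varphi_R)$ and put $v(y)=\sum_R\varphi_R(y)v_R$. Then $v(y)$ is non-negative on $\bar A$ and vanishes on $T(y)$. It is not zero, since its last $s$ coordinates add up to $1$.

Let $\varepsilon=(0,e_1+\dots+e_s)$, so that $\langle a,\varepsilon\rangle=1$ for all $a\in\bar A$. We can write
\begin{equation}\label{decomp}
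v(y)+c(y)\varepsilon=\sum_{b\in B}\mu_b(y)\,b,
\end{equation}
where $c$ and $\mu_b$ are continuous, $\mu_b\geq0$, and $\{b:\mu_b(y)>0\}$ is admissible. Indeed, the coefficients of the $(\nu,e_j)$ with $\nu\neq0$ are found by expanding the first component of $v(y)$ in the complete simplicial fan of $Z'$. What remains of $v(y)$ has the form $\sum_j\tau_j(0,e_j)$, and we take $c=-\min_j\tau_j$.

Pairing \eqref{decomp} with any $a\in T$ gives $c(y)=\sum_b\mu_b(y)\langle a,b\rangle\geq0$. If $c(y)=0$, then all $\mu_b(y)$ vanish by \eqref{cover}, contradicting $v(y)\neq0$. So we may set $\lambda_b=\mu_b/c$. Pairing \eqref{decomp} with $a\in\bar A$ gives \eqref{ineq}.
\end{proof}

For $a\in T$ let
\[
B_a=\{b\in\bar B:\langle a,b\rangle=1\text{ and }\langle a',b\rangle=0\text{ for all }a'\in T\setminus\{a\}\}.
\]
These sets are pairwise disjoint. Where the variables of $T$ vanish, $\partial F^*/\partial y_a$ restricts to
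\[
F^*_a=\sum_{b\in B_a}c_b^*\,y^b/y_a.
\]
The transversality of $\cP$ enters through the following lemma.

\begin{lemma}\label{key}
For every $y\in V_T$ there are $a\in T$ and $b\in B$ such that $B_a\cap S(y)=\{b\}$ and the monomial $y^b/y_a$ does not vanish at $y$.
\end{lemma}

\begin{proof}
Write $S=S(y)$ and $\lambda_b=\lambda_b(y)$. By \eqref{ineq} all monomials of $F$ vanish on $\hat O_S$. For $b\in S$ let
\[
A_b=\{a\in\bar A:\langle a,b\rangle=1\text{ and }\langle a,b'\rangle=0\text{ for all }b'\in S\setminus\{b\}\},
\]
and let $S'=\{b\in S:A_b\neq\emptyset\}$. For any choice of coefficients, the critical points of $F$ on $\hat O_S$ are the common zeros of the polynomials
\[
F_b=\sum_{a\in A_b}c_a\,x^a/x_b,\qquad b\in S'.
\]

Let $b\in S'$. Applying \eqref{ineq} to an element of $A_b$ gives $\lambda_b\geq1$. Put
\[
C_b=\{a\in T(y):\langle a,b\rangle>0\}.
\]
This set meets $T$ by \eqref{cover}. Since equality holds in \eqref{ineq} for $a\in C_b$, we get $C_b\subseteq A_b$. In particular the sets $C_b$ are pairwise disjoint.

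We claim that $|C_b|=1$ for some $b\in S'$. Note that $S'\neq\emptyset$, as otherwise all points of $\hat O_S$ would be critical. If the claim fails, choose distinct $a_b,a'_b\in C_b$ for each $b\in S'$. The vectors $a_b-a_b'$ vanish on $S$, and they are linearly independent because $T(y)$ is. Specialize the coefficients so that $F_b=(x^{a_b}-x^{a_b'})/x_b$ for all $b\in S'$. These binomials vanish at the identity of the torus $\hat O_S$, with differentials
\[
\sum_{b'\in B\setminus S}\langle a_b-a_b',b'\rangle\,dx_{b'}.
\]
The differentials are linearly independent, since $B$ spans $N_\rr\oplus\rr^s$. By the implicit function theorem, the $F_b$ have a common zero in $\hat O_S$ for all coefficients in a Euclidean neighbourhood of this specialization. Such a neighbourhood is Zariski dense. This contradicts the transversality of $\cP$ and proves the claim.

Take $b\in S'$ with $C_b=\{a\}$. Then $a\in T$, $\langle a,b\rangle=1$, and $b$ is orthogonal to the other elements of $T(y)$. So $b\in B_a$ and $y^b/y_a$ does not vanish at $y$. Since $a\in A_b$, no other element of $S$ lies in $B_a$.
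\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Suppose that the general $F^*$ has a critical point in $U^*$. Choose an admissible set $T$, maximal among those for which $\hat O_T$ contains a critical point. Critical points lie on $F^*=0$, because $F^*$ is linear in the $t_j^*$. If some monomial of $F^*$ were non-zero on $\hat O_T$, then $F^*$ would have a smooth zero scheme on $\hat O_T$ by Bertini's theorem, and no critical point there. So \eqref{cover} holds.

Let $T'=\{a\in T:B_a\neq\emptyset\}$ and $k=|T'|$. By Lemma \ref{key} we have $k\geq1$. Let $\Gamma\subseteq V_T$ be the common zero set of the $F_a^*$ with $a\in T'$. It consists exactly of the images of the critical points of $F^*$ over $V_T$, so it is not empty. By the maximality of $T$ it lies in the open orbit of $V_T$. Being complete and affine, $\Gamma$ is finite. The $F_a^*$ have disjoint sets of general coefficients, so by Bertini's theorem they cut out a subset of pure codimension $k$ in $\hat O_T$. Therefore $\dim V_T=k$.

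Let $\ell$ be a common multiple of the orders of the stabilizers of $G$ on $U^*$. For $a\in T'$, the monomials $(y^b/y_a)^\ell$ with $b\in B_a$ and the polynomial $(F^*_a)^\ell$ are sections of one line bundle $\mathcal L_a$ on $V_T$. Thus the rank $k$ bundle $\mathcal E=\bigoplus_{a\in T'}\mathcal L_a$ has an algebraic section with the finite non-empty zero set $\Gamma$. Its top Chern class is then represented by a positive cycle on $\Gamma$ \cite[Proposition 14.1]{Ful}, and
\[
\int_{V_T}c_k(\mathcal E)>0.
\]

On the other hand, consider the continuous sections
\[
\psi_a(y)=\sum_{b\in B_a\cap B}\lambda_b(y)\,(y^b/y_a)^\ell
\]
of $\mathcal L_a$. By Lemma \ref{key}, at each point of $V_T$ one of these sums has exactly one non-zero term. So $(\psi_a)_{a\in T'}$ is a continuous section of $\mathcal E$ without zeros. This implies $c_k(\mathcal E)=0$ in $H^{2k}(V_T,\zz)$, a contradiction.
\end{proof}

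\subsection{Delsarte pairs}
A good pair is a \emph{Delsarte pair} if $\Delta^2$ and $\Conv(\Delta_1^1,\dots,\Delta^1_s)$ are simplices \cite[Definition 3.16]{ACGci}. Equivalently, $Z$ and $Z^*$ are fake weighted projective spaces.

\begin{corollary}\label{delsarte}
Let $\cP$ be an irreducible good pair with $n>s$, whose equations define a quasismooth complete intersection in $Z$ or in a simplicial model of $Z$. Then the dual equations define a quasismooth Calabi-Yau complete intersection in every simplicial model of $Z^*$.

Every Delsarte pair with $n>s$ defines Calabi-Yau varieties, and it is quasismooth if and only if its dual is.
\end{corollary}

\begin{proof}
The pair $\cP^*$ is irreducible by Lemma \ref{split}. The first statement thus follows from Theorem \ref{dual}, Lemma \ref{wf} and Theorem \ref{main}. For a Delsarte pair, every proper subset of $I_1\sqcup\dots\sqcup I_s$ is linearly independent. Hence the origin is a vertex of $\nabla^2_J\neq\{0\}$ for $\emptyset\neq J\subsetneq[s]$, and $\cP$ is irreducible. Moreover $Z$ and $Z^*$ are their own simplicial models.
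\end{proof}

Quasismoothness on $Z^*$ itself can fail when its fan is not simplicial; compare \cite[\S6]{ACGqs}.

\begin{example}\label{sharp}
Consider in $\pp^3$ the quartic
\[
g=x_0x_1x_2x_3+x_2x_0^3+x_2x_1^3+x_3x_0^3+x_3x_1^3+x_2^4+x_3^4.
\]
The last six monomials are the vertices of $\Delta^1$ and the first one is their barycenter, so we have a good pair with $s=1$. The base locus is the line $x_2=x_3=0$. On it, $\partial g/\partial x_2$ and $\partial g/\partial x_3$ have no common zero, so the quartic is smooth. The dual equation is
\[
g^*=y_1\cdots y_6+y_1^3y_3^3+y_2^3y_4^3+y_1y_2y_5^4+y_3y_4y_6^4.
\]
It is singular along $y_1=y_2=y_3=y_4=0$. This locus meets $\hat Z^*$, because the first four vertices span a facet of $\Delta^1$. The facet is a parallelogram, so the locus is removed in every simplicial model.
\end{example}

\begin{remark}
In \cite[Examples 3.8 and 3.10]{ACGci} it is stated that the general intersection of two quartics in $\pp(1,1,1,2,3)$ is not quasismooth, although its dual is. This would contradict Theorem \ref{dual}, but that intersection is in fact quasismooth. The only base point of the quartics is $(0,0,0,0,1)$. There the terms $x_5\,l_i(x_1,x_2,x_3)$, with $l_1,l_2$ general linear forms, give a Jacobian matrix of rank two. Elsewhere Bertini's theorem applies.
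\end{remark}

\end{document}
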